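\documentclass[11pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbI}{\mathbb{I}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\kap}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\mM}{\mathcal{M}_{\kappa,d}}
\newcommand{\mQ}{\mathcal{Q}_{\kappa,d}}
\newcommand{\eqd}{\stackrel{(d)}{=}}
\DeclareMathOperator{\dive}{div}

\title[A short proof of the H-theorem for the $\kappa$-MLFE]{A short proof of the H-theorem for the Markov local-field equation on regular trees}
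\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hu and Ramanan proved that the sparse free energy decreases along the $\kappa$-Markov local-field equation ($\kappa$-MLFE), at a rate given by a modified Fisher information. We give a short, self-contained proof of this H-theorem. The sparse free energy equals the free energy of a star minus $\kappa/2$ times the free energy of an edge, and in this form the dissipation identity reduces to the Pythagorean theorem for one conditional expectation. The analytic input is a chain rule for the free energy of an It\^o process, which we prove by Gaussian smoothing. Neither regularity theory for Fokker-Planck equations nor a mimicking theorem is needed. The proof requires no additional hypotheses, and it yields the identity for every pair of times rather than almost every pair.
\end{abstract}

\maketitle

\section{Introduction}

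\subsection{Background and Motivation}
Fix integers $\kap \geq 2$ and $d \geq 1$, and consider the star with root $0$ and leaves $1, \ldots, \kap$. Given potentials $U, W: \R^d \to \R$, set
\begin{equation}\label{eq:b}
 b(\x) := \nabla U(x_0) + \sum_{v=1}^\kap \nabla W(x_0 - x_v), \qquad \x = (x_0, \ldots, x_\kap) \in (\R^d)^{1+\kap}.
\end{equation}
The \emph{$\kap$-Markov local-field equation} ($\kap$-MLFE) for a process $\X = (X_0, \ldots, X_\kap)$ is
\begin{equation}\label{eq:MLFE}
\begin{aligned}
 dX_0(t) &= -b(\X(t))\,dt + \sqrt2\,dB_0(t), \\
 dX_v(t) &= -\gamma(t, X_v(t), X_0(t))\,dt + \sqrt2\,dB_v(t), \qquad v = 1, \ldots, \kap,
\end{aligned}
\end{equation}
where the $B_v$ are independent Brownian motions, and $\gamma$ is tied to the law $\mu_t$ of $\X(t)$ by
\begin{equation}\label{eq:gamma}
 \gamma(t, X_0(t), X_1(t)) = \E\big[b(\X(t)) \,\big|\, X_0(t), X_1(t)\big].
\end{equation}
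Hu and Ramanan \cite{HR} study this system as a Markovian counterpart of the local-field equation of Lacker, Ramanan and Wu \cite{LRW}, which governs a vertex and its neighbors in a system of interacting diffusions on the $\kap$-regular tree. The main result of \cite{HR}, Theorem 4.1 there, is the H-theorem
\begin{equation}\label{eq:H}
 \bbH_\kap(\mu_t) - \bbH_\kap(\mu_r) = -\int_r^t \bbI_\kap(\mu_s)\,ds
\end{equation}
for almost all $r < t$. Here $\bbH_\kap$ is the sparse free energy and $\bbI_\kap \geq 0$ is the modified Fisher information; see \eqref{eq:energy} and \eqref{eq:info}. Their analysis of long-time behavior rests on this identity, and so does part of the Gaussian case study \cite{HRGauss}.

The only earlier proof of \eqref{eq:H} that we know of is the original one. It uses the mimicking theorem of \cite{BS} to obtain an equation for the law of $(X_0(t), X_1(t))$. It takes H\"older continuity, positivity, Sobolev regularity and a Fisher information bound for the densities from the theory of Fokker-Planck equations \cite{BKRS}, and deduces an entropy identity by truncation and mollification. Finally, it expands the dissipation into five terms, which are transformed separately and then recombined.

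\subsection{Main Contributions}
We prove \eqref{eq:H} under the hypotheses of \cite{HR} and for all $0 \leq r \leq t \leq T$ (Theorem \ref{thm:H}). The other results of \cite{HR} are neither used nor reproved. Both the algebraic and the analytic parts of the argument become shorter.

\subsubsection{Star and edge free energies}
Give the star and the edge $\{0,1\}$ each its own full Hamiltonian, with one $U$ per vertex and one $W$ per edge. Then $\bbH_\kap$ is the free energy of the star minus $\kap/2$ times that of the edge. With this choice the gradient of the star Hamiltonian at the root is exactly $b$, and the two Hamiltonians have the same gradient at leaf $1$. The root therefore contributes the first term of $\bbI_\kap$ without any computation. The second term comes from a single orthogonal decomposition at a leaf.

\smallskip
\noindent\emph{Discussion of related prior work.}
The functionals $\bbH_\kap$ and $\bbI_\kap$, and the plan of differentiating the star and edge entropies separately, are due to \cite{HR}. The symmetry and orthogonality that we use also appear there, in Lemma 6.2. However, the proof in \cite{HR} attaches the potential $U(x_0) + \frac12\sum_v W(x_0 - x_v)$ to the star and none to the edge, which creates the cross terms that we avoid. The closest precedent for our splitting is in Section 4.4 of \cite{HR}. There, for $\kap = 2$ and under further assumptions, $\bbH_2$ is written up to a constant as a difference of two relative entropies with respect to the stationary law and its edge marginal. Giving each region all the interactions it contains is the usual rule for region-based free energies \cite{YFW}, and star-minus-edge entropies are familiar from sparse random graphs \cite{BSz, BC}. A conditional variance of a logarithmic gradient also arises as a dissipation rate in \cite{CLP}.

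\subsubsection{A chain rule for It\^o processes}
Proposition \ref{prop:chain} computes the evolution of the free energy of any It\^o process with noise $\sqrt2\,B$ and square-integrable drift. The drift need not be a function of the current state, so the proposition applies directly to the pair $(X_0, X_1)$. To prove it we add a small independent Gaussian vector. The logarithmic gradients of the smoothed densities are bounded in $L^2$, and they converge strongly because they are orthogonal projections of their limit. Apart from It\^o's formula and weak compactness in $L^2$, we only need three textbook properties of relative entropy, stated in Section \ref{ss:entropy}.

\smallskip
\noindent\emph{Discussion of related prior work.}
We claim no novelty for the chain rule itself. Entropy identities for square-integrable drifts go back to F\"ollmer's work on time reversal \cite{Fol}; see also \cite{CCGL}, and see \cite{AGS} for chain rules in Wasserstein space. Bounding the time integral of the Fisher information by smoothing is a known technique (see Section 7.4 of \cite{BKRS}). The projection property of logarithmic gradients goes back to Stam \cite{Stam} and Blachman \cite{Bla}. We give a complete proof because this is where the analytic difficulty of the H-theorem lies.

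\subsection{Structure of the Paper}
Section \ref{sec:not} fixes notation, and Section \ref{sec:MLFE} defines solutions of the $\kap$-MLFE. The H-theorem is stated in Section \ref{sec:result} and proved in Section \ref{sec:proof}. Appendix \ref{sec:app} contains the proof of the chain rule.

\section{Notation}\label{sec:not}

\subsection{Functions and Gradients}
We write $C^1_c(\R^m)$ for the $C^1$ functions with compact support, and $C^1_b(\R^m)$ for the bounded $C^1$ functions with bounded gradient. A \emph{potential} is a function $G \in C^1(\R^m)$ with $|\nabla G(x)| \leq C(1 + |x|)$ for some constant $C$. A potential grows at most quadratically. On $(\R^d)^{1+\kap}$, the gradient in $x_v$ is denoted by $\nabla_v$. An absolutely continuous measure and its density share the same symbol.

\subsection{Entropy and Free Energy}\label{ss:entropy}
Let $Y$ be a square-integrable random vector in $\R^m$. Put $h(Y) := \int p \log p\,dx$ if $Y$ has a density $p$, and $h(Y) := \infty$ otherwise. If $\mathcal H$ denotes relative entropy and $N_m$ the standard Gaussian law, then
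\begin{equation}\label{eq:relent}
 h(Y) = \mathcal H\big(\mathrm{Law}(Y) \,\big|\, N_m\big) - \tfrac12 \E|Y|^2 - \tfrac m2 \log(2\pi).
\end{equation}
Relative entropy is nonnegative, is lower semicontinuous under weak convergence, and does not increase when both measures are replaced by corresponding marginals. All three facts follow from the Donsker-Varadhan formula \cite[Lemma 1.4.3]{DE}. In particular $h(Y) > -\infty$, and if $h(Y)$ is finite, then $h$ is finite for every subvector of $Y$. The \emph{free energy} of $Y$ in a potential $G$ is
\[
 F_G(Y) := h(Y) + \E[G(Y)] \in (-\infty, \infty].
\]

\subsection{Scores}\label{ss:score}
A \emph{score} of $Y$ is a square-integrable random vector $S = \rho(Y)$, with $\rho: \R^m \to \R^m$ Borel, such that
\begin{equation}\label{eq:score}
 \E[f(Y) S] = -\E[\nabla f(Y)], \qquad f \in C^1_c(\R^m).
\end{equation}
A score is almost surely unique, and a cutoff extends \eqref{eq:score} to $f \in C^1_b(\R^m)$. If $Y$ has a density $p$, then \eqref{eq:score} says that $p\rho$ is the weak gradient of $p$. In that case, having a score means having finite Fisher information, and $S = \nabla \log p(Y)$, where as usual $\nabla \log p := \nabla p / p$ on $\{p > 0\}$.

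\section{The $\kappa$-Markov Local-Field Equation}\label{sec:MLFE}

The setting is that of Section 3 of \cite{HR}. For a probability measure $\nu$ on $(\R^d)^{1+\kap}$, let $\bar\nu$ be its \emph{edge marginal}, the law of $(x_0, x_1)$ under $\nu$.

\begin{definition}[Symmetric and admissible measures]
We write $\nu \in \mM$ if $\nu$ is invariant under permutations of $x_1, \ldots, x_\kap$ and $\bar\nu$ is invariant under the exchange of $x_0$ and $x_1$. We write $\nu \in \mQ$ if, in addition, $\nu$ has a finite second moment and a density for which $\int \nu \log \nu\,d\x$ is finite.
\end{definition}

\begin{assumption}[Linear growth]\label{as:growth}
$U$ and $W$ are potentials on $\R^d$, and $W$ is even.
\end{assumption}

\begin{definition}[Solutions]\label{def:sol}
Let $T \in (0, \infty)$ and $\lambda \in \mM$. A \emph{solution} $(\mu, \gamma, \X)$ of the $\kap$-MLFE on $[0,T]$ with initial law $\lambda$ consists of a Borel function $\gamma: [0,T] \times \R^d \times \R^d \to \R^d$ and a continuous adapted process $\X$ with time marginals $\mu_t$, on a filtered probability space carrying independent $d$-dimensional Brownian motions $B_0, \ldots, B_\kap$, such that:
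\begin{enumerate}
 \item $\mu_0 = \lambda$, and $\mu_t \in \mM$ for all $t \in [0,T]$;
 \item \eqref{eq:MLFE} holds, and \eqref{eq:gamma} holds almost surely for almost every $t$.
\end{enumerate}
It is a \emph{linear growth solution} if there is a constant $C$ such that $|\gamma(t,x,y)| \leq C(1 + |x| + |y|)$ for all $t \in [0,T]$ and $\bar\mu_t$-almost every $(x,y)$.
\end{definition}

Definition 3.4 of \cite{HR} also asks that $\X$ be Markov and that the drifts be pathwise square integrable. We do not need to assume either, and every solution in the sense of \cite{HR} is a solution in the sense above.

\section{The Sparse Free Energy and the H-Theorem}\label{sec:result}

For $\nu \in \mQ$, the \emph{sparse free energy} of \cite{HR} is
\begin{equation}\label{eq:energy}
 \bbH_\kap(\nu) := \int \bigg( \log \nu(\x) - \frac\kap2 \log \bar\nu(x_0, x_1) + U(x_0) + \frac12 \sum_{v=1}^\kap W(x_0 - x_v) \bigg) \nu(d\x).
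\end{equation}
Each term is integrable, by Section \ref{ss:entropy} and Assumption \ref{as:growth}. When $\nu$ and $\bar\nu$ have finite Fisher information, the \emph{modified Fisher information} is
\begin{equation}\label{eq:info}
 \bbI_\kap(\nu) := \int \Big( \big|b(\x) + \nabla_0 \log \nu(\x)\big|^2 + \kap \big|\nabla_1 \log \nu(\x) - \nabla_1 \log \bar\nu(x_0, x_1)\big|^2 \Big) \nu(d\x).
\end{equation}

\begin{theorem}[H-theorem]\label{thm:H}
Suppose that Assumption \ref{as:growth} holds and that $\lambda \in \mQ$. Let $(\mu, \gamma, \X)$ be a linear growth solution of the $\kap$-MLFE on $[0,T]$ with initial law $\lambda$. Then $\mu_t \in \mQ$ for every $t \in [0,T]$, both $\mu_t$ and $\bar\mu_t$ have finite Fisher information for almost every $t$, and
\[
 \bbH_\kap(\mu_t) - \bbH_\kap(\mu_r) = -\int_r^t \bbI_\kap(\mu_s)\,ds \qquad \text{for all } 0 \leq r \leq t \leq T.
\]
In particular, $t \mapsto \bbH_\kap(\mu_t)$ is nonincreasing and absolutely continuous on $[0,T]$.
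\end{theorem}

\section{Proof of the H-Theorem}\label{sec:proof}

\subsection{Preliminaries}
We need two general facts, neither of which involves the tree. The first is classical.

\begin{lemma}[Projection and symmetry of scores]\label{lem:score}
Let $Y$ have score $S$, and let $\Pi: \R^m \to \R^k$ list $k$ distinct coordinates in some order.
\begin{enumerate}
 \item If $\zeta$ is an $\R^k$-valued random vector independent of $Y$, then $Y' := \Pi Y + \zeta$ has score $\E[\Pi S \,|\, Y']$.
 \item If $k = m$ and $\Pi Y \eqd Y$, then $(\Pi Y, \Pi S) \eqd (Y, S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f \in C^1_c(\R^k)$ and $z \in \R^k$. Applying \eqref{eq:score} to the $C^1_b$ function $y \mapsto f(\Pi y + z)$ gives $\E[f(\Pi Y + z)\,\Pi S] = -\E[\nabla f(\Pi Y + z)]$. Integrating in $z$ against the law of $\zeta$ proves (1).

For (2), write $S = \rho(Y)$. Since $\Pi Y \eqd Y$, the score of $\Pi Y$ is $\rho(\Pi Y)$. By (1) it is also $\Pi S$. Hence $(\Pi Y, \Pi S) = (\Pi Y, \rho(\Pi Y)) \eqd (Y, S)$.
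\end{proof}

The second fact is proved in Appendix \ref{sec:app}.

\begin{proposition}[Chain rule]\label{prop:chain}
On a filtered probability space with an $m$-dimensional Brownian motion $B$, let $Z$ be an adapted process of the form
\[
 Z_t = Z_0 - \int_0^t \beta_s\,ds + \sqrt2\,B_t, \qquad t \in [0,T],
\]
with $\beta$ progressively measurable. Suppose that $\E|Z_0|^2$, $h(Z_0)$ and $\E\int_0^T |\beta_s|^2 ds$ are finite, and let $G$ be a potential on $\R^m$. Then there is a process $S$ with $\E\int_0^T |S_s|^2 ds < \infty$ such that $S_s$ is the score of $Z_s$ for almost every $s$, and
\begin{equation}\label{eq:chain}
 F_G(Z_t) - F_G(Z_0) = -\int_0^t \E\big[(S_s + \beta_s) \cdot (S_s + \nabla G(Z_s))\big]\,ds \qquad \text{for all } t \in [0,T].
\end{equation}
In particular, $h(Z_t)$ is finite for all $t \in [0,T]$.
\end{proposition}

\subsection{Proof of the H-theorem}

\begin{proof}[Proof of Theorem \ref{thm:H}]
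Write $\bar\X := (X_0, X_1)$. Let $\beta_0(t) := b(\X(t))$ and $\beta_v(t) := \gamma(t, X_v(t), X_0(t))$ for $v \geq 1$, so that $\X$ has drift $-\beta$.

\smallskip
\emph{Step 1: Check that the chain rule applies to the star and to the edge.}
For each leaf $v$, the pair $(X_v(t), X_0(t))$ has law $\bar\mu_t$. The linear growth conditions therefore give $|\beta(t)| \leq C(1 + |\X(t)|)$ for almost every $(t, \omega)$. By Gronwall's inequality,
\[
 \sup_{t \leq T} |\X(t)| \leq C'\Big(1 + |\X(0)| + \max_v \sup_{t \leq T} |B_v(t)|\Big) \quad \text{a.s.},
\]
so $\E\int_0^T |\beta(t)|^2 dt < \infty$. Moreover $h(\X(0))$ is finite, and hence so is $h(\bar\X(0))$. Thus Proposition \ref{prop:chain} applies to $\X$, and also to $\bar\X$, whose drift is $-(\beta_0, \beta_1)$. This shows that $\mu_t \in \mQ$ for all $t$, and that $\mu_t$ and $\bar\mu_t$ have finite Fisher information for almost every $t$.

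\smallskip
\emph{Step 2: Split the sparse free energy.}
Define the potentials
\[
 G(\x) := \sum_{v=0}^\kap U(x_v) + \sum_{v=1}^\kap W(x_0 - x_v), \qquad \bar G(x_0, x_1) := U(x_0) + U(x_1) + W(x_0 - x_1).
\]
Then $G$ is symmetric in the leaves, $\bar G$ is symmetric because $W$ is even, and
\begin{equation}\label{eq:grads}
 \nabla_0 G(\x) = b(\x), \qquad \nabla_1 G(\x) = \nabla_1 \bar G(x_0, x_1).
\end{equation}
Since $\mu_t \in \mM$, all the $U(X_v(t))$ have a common mean $u$, and all the $W(X_0(t) - X_v(t))$, $v \geq 1$, have a common mean $w$. The mean of $G - \frac\kap2 \bar G$ under $\mu_t$ is therefore $(\kap + 1)u + \kap w - \frac\kap2(2u + w) = u + \frac\kap2 w$. Comparing with \eqref{eq:energy}, we obtain
\begin{equation}\label{eq:split}
 \bbH_\kap(\mu_t) = F_G(\X(t)) - \frac\kap2 F_{\bar G}(\bar\X(t)).
\end{equation}

\smallskip
\emph{Step 3: Compare the two dissipation rates.}
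Fix a time $s$ at which \eqref{eq:gamma} holds and the scores $(S_0, \ldots, S_\kap)$ of $\X(s)$ and $(\bar S_0, \bar S_1)$ of $\bar\X(s)$ exist. Almost every $s$ qualifies. We drop $s$ from the notation, so subscripts now refer to vertices. The integrands in \eqref{eq:chain} for the star and the edge are
\[
 D := \sum_{v=0}^\kap \E\big[(S_v + \beta_v) \cdot (S_v + \nabla_v G(\X))\big], \qquad
 \bar D := \sum_{v=0}^1 \E\big[(\bar S_v + \beta_v) \cdot (\bar S_v + \nabla_v \bar G(\bar\X))\big].
\]
By \eqref{eq:chain} and \eqref{eq:split}, it suffices to show that $D - \frac\kap2 \bar D = \bbI_\kap(\mu_s)$.

Let $K$ be the term $v = 1$ of $\bar D$. In the term $v = 0$ the second factor is a function of $\bar\X$, so by \eqref{eq:gamma} we may replace $\beta_0$ by $\gamma(s, X_0, X_1)$. Exchanging the vertices $0$ and $1$, as Lemma \ref{lem:score}(2) permits, turns this term into $K$. Hence
\[
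 \bar D = 2K.
\]

By \eqref{eq:grads}, the term $v = 0$ of $D$ is $\E|b(\X) + S_0|^2$. The $\kap$ leaf terms are equal, by Lemma \ref{lem:score}(2). By \eqref{eq:grads} again, the two factors in the term $v = 1$ of $D$ are obtained by adding $S_1 - \bar S_1$ to each of the two factors in $K$, and the factors in $K$ are functions of $\bar\X$. Lemma \ref{lem:score}(1) with $\zeta = 0$ gives $\bar S_1 = \E[S_1 \,|\, \bar\X]$, so $S_1 - \bar S_1$ is orthogonal to both of them. Hence
\[
 D = \E|b(\X) + S_0|^2 + \kap\big(K + \E|S_1 - \bar S_1|^2\big).
\]
Therefore $D - \frac\kap2 \bar D = \E|b(\X) + S_0|^2 + \kap\,\E|S_1 - \bar S_1|^2$. This is $\bbI_\kap(\mu_s)$, because $S_v = \nabla_v \log \mu_s(\X)$ and $\bar S_1 = \nabla_1 \log \bar\mu_s(\bar\X)$.
\end{proof}

\begin{remark}[Linear growth of $\gamma$]
The bound on $\gamma$ served only to show that $\beta$ is square integrable. For any solution, symmetry, \eqref{eq:gamma} and Jensen's inequality give $\E|\beta_v(t)|^2 \leq \E|b(\X(t))|^2$ for almost every $t$. Theorem \ref{thm:H} therefore holds for every solution with $\lambda \in \mQ$ and $\E\int_0^T |b(\X(t))|^2 dt < \infty$.
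\end{remark}

\appendix

\section{The Chain Rule for It\^o Processes}\label{sec:app}

\begin{proof}[Proof of Proposition \ref{prop:chain}]
The hypotheses imply that $\sup_{t \leq T} \E|Z_t|^2 < \infty$. Enlarge the probability space so that it carries a standard Gaussian vector $\xi$ in $\R^m$ independent of $(Z, \beta)$, and set $Z^\eps_t := Z_t + \eps\xi$ for $\eps \in (0,1]$. Let $\langle \cdot, \cdot \rangle$ and $\|\cdot\|$ be the inner product and norm of $\bbL := L^2([0,T] \times \Omega; \R^m)$.

\smallskip
\emph{Step 1: Prove the identity for $Z^\eps$.}
In this step $\eps$ is fixed, and constants may depend on it. Let $\varphi$ be the density of $\eps\xi$. Then $Z^\eps_t$ has the density $p_t(x) = \E[\varphi(x - Z_t)]$, which is positive and smooth in $x$. By Jensen's inequality, $\E[\log \varphi(x - Z_t)] \leq \log p_t(x) \leq \log \varphi(0)$. Hence $\psi_t := 1 + \log p_t + G$ satisfies
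\begin{equation}\label{eq:psi}
 |\psi_t(x)| \leq C(1 + |x|^2), \qquad t \in [0,T],\ x \in \R^m.
\end{equation}
The vector $\eps\xi$ has score $-\xi/\eps$. By Lemma \ref{lem:score}(1) with $\zeta = Z_t$, the vector $Z^\eps_t$ has score
\[
 S^\eps_t := \nabla \log p_t(Z^\eps_t) = -\eps^{-1} \E[\xi \,|\, Z^\eps_t].
\]
In particular $S^\eps \in \bbL$.

The derivatives of $\varphi$ are bounded, so taking expectations in It\^o's formula for $\varphi(x - Z_t)$ gives
\[
 p_t(x) = p_0(x) + \int_0^t \dive J_s(x)\,ds, \qquad J_s(x) := \nabla p_s(x) + \E[\varphi(x - Z_s)\beta_s].
\]
For almost every $s$, the field $J_s$ is smooth and $|\dive J_s| \leq C(1 + \E|\beta_s|)$. Thus, for each $x$, the function $s \mapsto p_s(\log p_s + G)$ is absolutely continuous with derivative $\psi_s \dive J_s$. Choose $\chi \in C^1_c(\R^m)$ supported in the unit ball and equal to $1$ near $0$, and let $\chi_n(x) := \chi(x/n)$. Multiplying by $\chi_n$, and using Fubini's theorem and integration by parts in $x$, we get
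\begin{align*}
 \bigg[\int \chi_n\, p_s (\log p_s + G)\,dx\bigg]_{s=0}^{s=t}
 &= -\int_0^t \int J_s \cdot \nabla(\chi_n \psi_s)\,dx\,ds \\
 &= -\int_0^t \E\big[(S^\eps_s + \beta_s) \cdot \nabla(\chi_n \psi_s)(Z^\eps_s)\big]\,ds.
\end{align*}
The last equality uses the independence of $\xi$ and $(Z_s, \beta_s)$. Now $\nabla \psi_s(Z^\eps_s) = S^\eps_s + \nabla G(Z^\eps_s)$ defines an element of $\bbL$. Also, \eqref{eq:psi} and $|\nabla \chi_n(x)| \leq C n^{-1} 1_{\{|x| \leq n\}}$ give $|\psi_s \nabla \chi_n|(x) \leq C(1 + |x|)$, uniformly in $n$ and $s$. We may therefore let $n \to \infty$ on both sides by dominated convergence, and we obtain
\begin{equation}\label{eq:smooth}
 F_G(Z^\eps_t) - F_G(Z^\eps_0) = -\int_0^t \E\big[(S^\eps_s + \beta_s) \cdot (S^\eps_s + \nabla G(Z^\eps_s))\big]\,ds, \qquad t \in [0,T].
\end{equation}

\smallskip
\emph{Step 2: Show that the free energies converge as $\eps \to 0$.}
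Fix $t$. By \eqref{eq:relent} and lower semicontinuity, $\liminf_{\eps \to 0} h(Z^\eps_t) \geq h(Z_t)$. Conversely, suppose that $h(Z_t)$ is finite, and let $q$ be the density of $Z_t$. Then $p_t = q * \varphi$, so Jensen's inequality gives $p_t \log p_t \leq (q \log q) * \varphi$, and integration gives $h(Z^\eps_t) \leq h(Z_t)$. By dominated convergence, $\E[G(Z^\eps_t)] \to \E[G(Z_t)]$, and $\nabla G(Z^\eps) \to \nabla G(Z)$ in $\bbL$. In particular,
\begin{equation}\label{eq:Fconv}
 F_G(Z^\eps_t) \to F_G(Z_t) \in (-\infty, \infty] \qquad \text{for every } t \in [0,T].
\end{equation}

\smallskip
\emph{Step 3: Show that the scores converge.}
Take $t = T$ in \eqref{eq:smooth}. Since $F_G(Z_0)$ is finite, \eqref{eq:Fconv} shows that the left side is bounded below as $\eps \to 0$. By the Cauchy-Schwarz inequality, $\|S^\eps\|^2 \leq C(1 + \|S^\eps\|)$ for all small $\eps$, now with $C$ independent of $\eps$. So $S^\eps$ converges weakly in $\bbL$ to some $S'$ along a sequence $\eps \to 0$, to which we restrict from now on. Let $S$ be the orthogonal projection of $S'$ onto the closed subspace of $\bbL$ formed by the processes $\rho(t, Z_t)$ with $\rho$ Borel.

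Let $f \in C^1_c(\R^m)$ and let $A \subset [0,T]$ be Borel. Integrate the identity \eqref{eq:score} for $Z^\eps_t$ over $t \in A$ and let $\eps \to 0$. Since $f(Z^\eps) \to f(Z)$ and $\nabla f(Z^\eps) \to \nabla f(Z)$ pointwise and boundedly, we find
\[
 \int_A \E[f(Z_t) S_t]\,dt = \int_A \E[f(Z_t) S'_t]\,dt = -\int_A \E[\nabla f(Z_t)]\,dt.
\]
Let $f$ range over a countable subset of $C^1_c(\R^m)$ that is dense for the norm $\sup|f| + \sup|\nabla f|$. It follows that $S_t$ is the score of $Z_t$ for almost every $t$. For these $t$, Lemma \ref{lem:score}(1) with $\zeta = \eps\xi$ gives $S^\eps_t = \E[S_t \,|\, Z^\eps_t]$. Hence $\langle S^\eps, S - S^\eps \rangle = 0$, and
\[
 \|S - S^\eps\|^2 = \langle S, S - S^\eps \rangle \longrightarrow \langle S, S - S' \rangle = 0.
\]
For every $t \in [0,T]$, the right side of \eqref{eq:smooth} therefore converges to the right side of \eqref{eq:chain}, which is finite. Together with \eqref{eq:Fconv}, this proves \eqref{eq:chain} and the finiteness of $h(Z_t)$.
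\end{proof}

\end{document}
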